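# A short elementary proof of the characterisation of $P_5$-free $t$-perfect graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruhn and Fuchs characterised the $P_5$-free $t$-perfect graphs by five forbidden $t$-minors. We give a short proof whose hard direction uses only linear algebra and elementary graph arguments. It needs no theorem on perfect graphs, near-bipartite graphs or cutsets, and the three antiwebs in the list are derived together. As a by-product, we obtain a short proof that $P_5$-free $t$-perfect graphs are 3-colourable.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph. For $x\in\mathbb R^V$ and $U\subseteq V$, write $x(U)=\sum_{u\in U}x_u$. Let $\mathrm{STAB}(G)$ be the convex hull of the incidence vectors of the stable sets of $G$. Let $\mathrm{TSTAB}(G)$ be the set of all $x\in[0,1]^V$ such that

- $x_u+x_v\le 1$ for every edge $uv$, and
- $x(C)\le (|C|-1)/2$ for every induced odd cycle $C$.

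Clearly $\mathrm{STAB}(G)\subseteq\mathrm{TSTAB}(G)$. Following Chvátal [6], $G$ is *$t$-perfect* if equality holds.

If the neighbourhood $N(v)$ is stable, the *$t$-contraction* at $v$ contracts all edges at $v$. A *$t$-minor* is a graph obtained by vertex deletions and $t$-contractions. A graph is *$P_5$-free* if it has no induced path on five vertices. Every induced odd cycle of such a graph is a triangle or a *5-hole*, that is, an induced 5-cycle. The wheel $W_5$ is a 5-hole together with a vertex adjacent to all of it. The *antiweb* $\overline{C_n^k}$ has vertex set $\mathbb Z_n$, with two vertices adjacent when their cyclic distance exceeds $k$. It is the complement of the cycle power $C_n^k$. Note that $C_7^2\cong\overline{C_7^1}$.

**Theorem 1** (Bruhn and Fuchs [3]). *A $P_5$-free graph is $t$-perfect if and only if it has none of $K_4$, $W_5$, $C_7^2$, $\overline{C_{10}^2}$, $\overline{C_{13}^3}$ as a $t$-minor.*

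### Previous work

Theorem 1 answered a question of Benchetrit [1]. The original proof is the only one I know of; later work such as [4, 5] quotes the result from [3]. That proof has four ingredients:

1. Tucker's strong perfect graph theorem for $K_4$-free graphs [15], together with the polyhedral characterisation of perfect graphs [6], gives a 5-hole.
2. A theorem on gluing stable set polytopes along harmonious cutsets, proved in [3], is used to show that every 5-hole is dominating.
3. A case analysis then shows that the graph is near-bipartite.
4. Shepherd's theorem on near-bipartite graphs [14], which rests on Lehman's theorem, and the analysis of antiwebs by Holm, Torres and Wagler [11] finish the proof.

### What is new

We prove Theorem 1 in full without any of these four ingredients. We take a fractional vertex $x$ of $\mathrm{TSTAB}(G)$ in a minimal counterexample and ask whether some 5-hole is *tight* at $x$.

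- If so, we write $x$ explicitly as a convex combination of stable sets (Section 2).
- If not, $x$ is determined by clique equations. A double count shows that every vertex lies in exactly three triangles (Sections 3 and 5). Then $P_5$-freeness forces $G=\overline{C_{3\alpha+1}^{\alpha-1}}$ with $\alpha\le4$ (Section 4).

The new steps are Lemmas 3 and 5. Parts (a) and (d) of Lemma 2 are essentially observations from [3]. Lemma 4 is a form of Padberg's theorem [13], proved in the spirit of Gasparyan, Preissmann and Sebő [8]. All of these are proved in full below.

Apart from basic facts on polytopes, we quote only one result: *every $t$-minor of a $t$-perfect graph is $t$-perfect* (Gerards and Shepherd [9]). It is not needed for the hard direction.

A set *misses* another if the two are disjoint. It is *complete* to another if all edges between the two are present.

## 2. A tight 5-hole

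In this section, $G$ is a connected $P_5$-free graph with no $K_4$ or $W_5$ $t$-minor, and $C=c_0c_1c_2c_3c_4$ is a 5-hole of $G$. Indices are taken modulo 5. We first observe:

$(*)$ *In no $t$-minor of $G$ does a vertex have three consecutive neighbours on a 5-hole.*

Indeed, if such a vertex is adjacent to the whole hole, we have $W_5$. Otherwise, keep only these six vertices and $t$-contract at one of its non-neighbours on the hole. This gives $K_4$.

Define
$$A_i=\{v: N(v)\cap C=\{c_{i-1},c_{i+1}\}\},\qquad B_i=\{v: N(v)\cap C=\{c_i,c_{i+2},c_{i+3}\}\},$$
and let $Z$ be the set of vertices with no neighbour on $C$. Note that $c_i\in A_i$, and that replacing $c_i$ in $C$ by any $a\in A_i$ gives a 5-hole $C_a$.

**Lemma 2.**

(a) *The sets $A_i$, $B_i$ and $Z$ partition $V$.*

(b) *Every edge inside $A_{i-1}\cup B_i\cup A_{i+1}$ joins $A_{i-1}$ to $A_{i+1}$.*

(c) *$A_i$ is complete to $A_{i+1}$, and no vertex of $A_i$ has neighbours in both $A_{i-2}$ and $A_{i+2}$.*

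(d) *Let $K$ be a component of $G[Z]$, and let $N(K)$ be the set of its neighbours outside $K$. Then $N(K)\subseteq\bigcup_iB_i$, and $K$ is bipartite and complete to $N(K)$. Any two vertices of $N(K)$ in different sets $B_i$ are adjacent.*

*Proof.* (a) If $N(v)\cap C$ is $\{c_0\}$ or $\{c_0,c_4\}$, then $vc_0c_1c_2c_3$ is an induced $P_5$. By symmetry and $(*)$, only the listed neighbourhoods remain.

(b) The set $B_i$ is stable, since it is complete to the edge $c_{i+2}c_{i+3}$ and $G$ has no $K_4$. Let $a\in A_j$. By $(*)$ applied to $C_a$, no neighbour of $a$ is adjacent to both $c_{j-1}$ and $c_{j+1}$. So $a$ has no neighbour in $B_{j-1}\cup A_j\cup B_{j+1}$.

(c) Let $a\in A_2$ and $a'\in A_3$. The path $ac_1c_0c_4a'$ is not induced, so $aa'$ is an edge, and it closes a 5-hole. A vertex of $A_0$ adjacent to $a$ and $a'$ would have the consecutive neighbours $c_1,a,a'$ on this hole. Both claims follow by symmetry.

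(d) If $z\in K$ has a neighbour $a\in A_i$, then $zac_{i+1}c_{i+2}c_{i+3}$ is an induced $P_5$. So $N(K)\subseteq\bigcup_i B_i$. If $zz'$ is an edge of $K$ and $b\in B_i$ is adjacent to $z$ but not to $z'$, then $z'zbc_ic_{i+1}$ is an induced $P_5$. So $K$ is complete to $N(K)$, which is non-empty as $G$ is connected. Since $G$ has no $K_4$ or $W_5$, it follows that $K$ is bipartite.

Finally, suppose that $b,b'\in N(K)$ are non-adjacent and lie in different sets $B_i$. Take $z\in K$ and $t$-contract at $z$ in $G[C\cup\{b,b',z\}]$. The new vertex has at least four neighbours on $C$, contrary to $(*)$. ∎

The next proof represents vertices by subsets of a circle, much as in circular colourings of weighted graphs [7].

**Lemma 3.** *If $x\in\mathrm{TSTAB}(G)$ and $x(C)=2$, then $x\in\mathrm{STAB}(G)$.*

*Proof.* We give each vertex $v$ a subset $X_v$, of measure $x_v$, of an oriented circle of length 1, so that adjacent vertices get disjoint sets. This suffices: for a uniformly random point $p$ of the circle, $\{v:p\in X_v\}$ is a stable set whose expected incidence vector is $x$. All arcs are half-open and may be empty.

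The five numbers $\lambda_i=1-x(c_{i+2})-x(c_{i+3})$ are non-negative and have sum $5-2x(C)=1$. Cut the circle into arcs $I_i$ of length $\lambda_i$, in the cyclic order $I_0,I_2,I_4,I_1,I_3$. Then $I_{i-1}$ followed by $I_{i+1}$ is an arc $J_i$ of length $\lambda_{i-1}+\lambda_{i+1}=x(c_i)$.

- For $b\in B_i$, the triangle $bc_{i+2}c_{i+3}$ gives $x_b\le\lambda_i$. Let $X_b$ be the initial subarc of $I_i$ of length $x_b$.
- For $a\in A_i$, the inequality $x(C_a)\le 2=x(C)$ gives $x_a\le x(c_i)$. Let $X_a$ be the initial subarc of $J_i$ of length $x_a$ if $a$ has a neighbour in $A_{i+2}$, and the final subarc of that length otherwise.

Only vertices of $A_{i-1}\cup B_i\cup A_{i+1}$ use points of $I_i$. So by Lemma 2(b), we need only check edges $aa'$ with $a\in A_{i-1}$ and $a'\in A_{i+1}$. Here $X_a$ is an initial subarc, and $X_{a'}$ is a final one by Lemma 2(c). They therefore sit at opposite ends of the arc $I_{i-2}\cup I_i\cup I_{i+2}$, which has length $1-x(c_i)$. The triangle $aa'c_i$ gives $x_a+x_{a'}\le1-x(c_i)$, so they are disjoint.

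It remains to treat each component $K$ of $G[Z]$. From each non-empty set $N(K)\cap B_i$, choose a vertex with the largest $x$-value. By Lemma 2(d), the chosen vertices form a clique $Q$ that is complete to $K$. The arcs of the vertices of $B_i$ are nested, so the set $R$ of points not used by $N(K)$ has measure $1-x(Q)$.

Every clique of $G$ has at most three vertices, and hence $x$-weight at most 1. So every vertex and every edge of $K$ has weight at most $1-x(Q)$. Order $R$ linearly by cutting the circle. Give the vertices on one side of the bipartite graph $K$ initial segments of $R$, and those on the other side final segments, of the required measures. Adjacent vertices again get disjoint sets. ∎

## 3. A double count

For $x\in\mathbb R^V$, let $x^v$ be the vector obtained from $x$ by setting coordinate $v$ to 0.

**Lemma 4.** *Let $G$ be a graph on $n$ vertices. Let $x\ge0$ satisfy $x\notin\mathrm{STAB}(G)$ and $x^v\in\mathrm{STAB}(G)$ for all $v$. Let $\mathcal Q$ be a family of $n$ cliques with linearly independent incidence vectors, such that $x(Q)=1$ for all $Q\in\mathcal Q$. Then:*

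(a) *There is an integer $k$ such that $x\equiv1/k$ and every vertex lies in exactly $k$ members of $\mathcal Q$.*

(b) *For each $Q\in\mathcal Q$, there is a stable set $S_Q$ that misses $Q$ and meets all other members of $\mathcal Q$. For each vertex $v$, the sets $S_Q$ with $v\in Q$ partition $V\setminus\{v\}$.*

*Proof.* Since $x^v\neq x$, we have $x_v>0$ for all $v$. A vector is determined by its sums over the members of $\mathcal Q$. Hence a stable set is determined by which members it misses. It misses at least one, since otherwise its incidence vector would be $x$.

Let $v$ lie in $d_v$ members of $\mathcal Q$. Take a random stable set $S$ with expected incidence vector $x^v$. It misses $Q\in\mathcal Q$ with probability $1-x^v(Q)$, which is $x_v$ if $v\in Q$ and 0 otherwise. So the expected number of missed members is $d_vx_v$, and therefore $d_vx_v\ge1$. But
$$\sum_{v\in V}d_vx_v=\sum_{Q\in\mathcal Q}x(Q)=n.$$
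Thus $d_vx_v=1$ for every $v$, and $S$ misses exactly one member with probability 1.

It follows that the sets $S_Q$ exist. They are unique by the first paragraph, and $S$ equals each $S_Q$ with $v\in Q$ with probability $x_v$. So for $u\ne v$,
$$x_u=x_v\cdot|\{Q\in\mathcal Q: v\in Q,\ u\in S_Q\}|.$$
As $x_u>0$, this gives $x_u\ge x_v$. By symmetry $x_u=x_v$, so the cardinality above is 1. This proves (b), and together with $d_vx_v=1$ it proves (a). ∎

## 4. Finding the antiwebs

**Lemma 5.** *Let $G$ be a non-empty $P_5$-free graph without $K_4$. Suppose that:*

(T1) *Every vertex lies in exactly three triangles.*

(T2) *A vector in $\mathbb R^V$ is determined by its sums over the triangles.*

(T3) *For each triangle $Q$, there is a stable set $S_Q$ that misses $Q$ and meets all other triangles. For each vertex $v$, the three sets $S_Q$ with $v\in Q$ partition $V\setminus\{v\}$.*

*Then $G$ is $C_7^2$, $\overline{C_{10}^2}$ or $\overline{C_{13}^3}$.*

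Steps 1 and 3 below use ideas familiar from partitionable graphs; compare [2, 10].

*Proof.* Let $n=|V|$. By (T1), there are $n$ triangles, and $S_Q$ meets $3|S_Q|$ of them. So all the sets $S_Q$ have the same size $\alpha$, where $n=3\alpha+1$. As $G\neq K_4$, we have $\alpha\ge2$.

By (T2), the constant vector $1/3$ is the only vector with all triangle sums equal to 1. In particular, every stable set misses a triangle. Also by (T2), $S_Q$ is the only stable set that misses just $Q$.

**Step 1.** *Let $Q,Q'$ be distinct triangles with a common vertex, and put $S=S_Q$ and $S'=S_{Q'}$. Then $G[S\cup S']$ is connected, the sets $N(u)\cap S'$ with $u\in S$ are nested, and some vertex of $S$ is complete to $S'$.*

By (T3), $S$ and $S'$ are disjoint. Exchange them on one component of $G[S\cup S']$, obtaining stable sets $T\neq S$ and $T'$ with the same union. Both meet every triangle other than $Q$ and $Q'$. Each of $Q,Q'$ is missed by exactly one of them. Since both must miss a triangle, $T$ misses exactly one of $Q,Q'$. Hence $T=S'$, and the component is all of $G[S\cup S']$.

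A shortest path in $G[S\cup S']$ between distinct $u,u'\in S$ has even length less than 4, so they have a common neighbour $w\in S'$. If their neighbourhoods in $S'$ were incomparable, $uwu'$ would extend at both ends to an induced $P_5$. So the neighbourhoods are nested, and by connectivity the largest is $S'$.

**Step 2.** *For every vertex $v$, the three edges inside $N(v)$ form a path.*

Call these edges $e_1,e_2,e_3$, and let $S_i$ be the set $S_Q$ for $Q=e_i\cup\{v\}$. By (T3), $e_i$ has no end in $S_i$ and one end in each of the other two sets. So the three edges have no common end. As $v$ is arbitrary, this shows that *every edge of $G$ lies in at most two triangles*.

The three edges do not form a triangle, since $G$ has no $K_4$. So if they do not form a path, one of them, say $e_1$, is a component of $G[N(v)]$. Write $e_1=u_2u_3$ and $e_3=w_1w_2$, where a vertex with subscript $i$ lies in $S_i$.

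By Step 1, some $p\in S_1$ is complete to $S_2$. It is adjacent to $u_2$, so $p\neq w_1$. It is also adjacent to $u_3$, since otherwise $u_3u_2pw_2w_1$ is an induced $P_5$. Symmetrically, some $p'\in S_1$ is complete to $S_3$ and adjacent to both ends of $e_1$. As $e_1$ lies in at most two triangles, and one of them contains $v$, we have $p=p'$.

So the connected graph $H=G[S_2\cup S_3]$ lies inside $N(p)$. By (T1), it has at most three edges, and hence at most four vertices. These must be $u_2$, $u_3$, $w_2$ and the end of $e_2$ in $S_3$. All four lie in $N(v)$, so $e_1$ is a component of $H$. This contradicts the connectivity of $H$.

**Step 3.** *$G$ has a Hamilton cycle whose triples of consecutive vertices are exactly the triangles of $G$.*

Call an edge *heavy* if it lies in two triangles. If $abcd$ is the path inside $N(v)$, then the heavy edges at $v$ are $vb$ and $vc$, and $b,c$ are adjacent. So the heavy edges form disjoint cycles covering $V$, and any three consecutive vertices of such a cycle form a triangle. Let $D$ be one of these cycles.

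Suppose that $D$ has length 3, say $D=vbc$ in the notation above. Then $b$ and $c$ share two triangles, and their remaining triangles are $vab$ and $vcd$ respectively. The set $S_{vcd}$ meets $vbc$, necessarily in $b$. Replacing $b$ by $c$ in this set gives a set with the same triangle sums as $S_{vab}$, so by (T2) it gives $S_{vab}$. But $S_{vab}$ and $S_{vcd}$ are disjoint, so $\alpha=1$, a contradiction.

So $D$ has length at least 4. Each of its vertices then lies in three distinct consecutive triples of $D$. By (T1), these triples are all the triangles that meet $D$. If $D$ is not spanning, there is therefore a triangle $Q$ disjoint from $D$. Consider the vector that agrees with the incidence vector of $S_Q$ on $D$ and is $1/3$ elsewhere. All its triangle sums are 1, contrary to (T2).

**Step 4.** *$G=\overline{C_n^{\alpha-1}}$ and $\alpha\le4$.*

Since $\alpha$ and $n$ are coprime, we can label the vertices along $D$ by $0,\alpha,2\alpha,\dots$ in $\mathbb Z_n$. The triangles are then the sets $\{j,j+\alpha,j+2\alpha\}$.

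An interval $\{i+1,\dots,i+\alpha\}$ contains at most one vertex of each triangle, so it meets $3\alpha=n-1$ triangles. The one it misses is $Q=\{i,i+\alpha+1,i+2\alpha+1\}$. By (T2), the interval is $S_Q$. Hence vertices at cyclic distance less than $\alpha$ are non-adjacent.

The intervals $\{1,\dots,\alpha\}$ and $\{\alpha+1,\dots,2\alpha\}$ both miss a triangle through 0, so Step 1 applies to them. For $2\le j\le\alpha$, the vertex $\alpha+1$ is adjacent to 1 but not to $j$. By nestedness, the neighbour $j+\alpha$ of $j$ is also a neighbour of 1. So 1 is adjacent to $\alpha+1,\dots,2\alpha$. It also shares a triangle with each of $2\alpha+1$ and $2\alpha+2=1-\alpha$. Thus 1 is adjacent to every vertex at cyclic distance at least $\alpha$ from it. By translating the labels, the same holds for every vertex. So $G=\overline{C_n^{\alpha-1}}$.

If $\alpha\ge5$, then
$$2,\quad 2\alpha,\quad 0,\quad \alpha+1,\quad 3\alpha-1$$
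is an induced $P_5$. Indeed, consecutive terms differ by at least $\alpha$ and at most $2\alpha$, while all other pairs have cyclic distance 2, 4 or $\alpha-1$. So $\alpha\in\{2,3,4\}$, which gives the three graphs. ∎

## 5. Proof of Theorem 1

**Necessity.** By [9], it suffices to show that the five graphs are not $t$-perfect. The constant vector $1/3$ lies in $\mathrm{TSTAB}(G)$ for every $G$.

In $W_5$, with rim $C$ and hub $h$, this vector violates the inequality $x(C)+2x_h\le2$, which holds for all stable sets.

The other four graphs are $\overline{C_{3\alpha+1}^{\alpha-1}}$ for $\alpha=1,2,3,4$. A stable set through 0 has all its other vertices in the pairs $\{j,j-\alpha\}$ with $1\le j<\alpha$, and each such pair is an edge. So $x(V)\le\alpha$ holds for all stable sets, and the constant vector $1/3$ violates it.

**Sufficiency.** Suppose that $G$ is $P_5$-free, has none of the five $t$-minors, and is not $t$-perfect. Choose such a graph with the least number $n$ of vertices. All its proper induced subgraphs are $t$-perfect. It is connected, because for a disjoint union both polytopes are the products of those of the parts.

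Let $x$ be a vertex of the polytope $\mathrm{TSTAB}(G)$ that is not in $\mathrm{STAB}(G)$. Since $G-v$ is $t$-perfect, we have $x^v\in\mathrm{STAB}(G)$ for every $v$. In particular, $x_v>0$.

The point $x$ satisfies $n$ linearly independent defining inequalities with equality. None of these is a non-negativity inequality, and by Lemma 3 none comes from a 5-hole. So they have the form $x(Q)=1$, for a family $\mathcal Q$ of $n$ cliques of size at most 3.

By Lemma 4, $x\equiv1/k$, where necessarily $k\le3$. If $k=1$, then $G$ has no edge, and if $k=2$, then $G$ has no odd cycle. In both cases $x\in\mathrm{STAB}(G)$. So $k=3$, and every vertex lies in exactly three members of $\mathcal Q$.

Every triangle $T$ belongs to $\mathcal Q$. Otherwise, we could replace some $Q\in\mathcal Q$ by $T$ and keep linear independence. As $x(T)=1$, Lemma 4 applies to the new family too, so it also covers every vertex exactly three times. This forces $T=Q$, a contradiction.

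Thus $\mathcal Q$ is the set of all triangles, and (T1)–(T3) hold. By Lemma 5, $G$ is one of the excluded graphs, a contradiction. ∎

## 6. Two by-products

The recognition and colouring results of [3] for $P_5$-free graphs also follow. In the setting of Section 2, we need two more observations.

- $B_i$ is complete to $A_i$. If $b\in B_0$ and $a\in A_0$ were non-adjacent, then $bc_2c_1ac_4$ would be an induced $P_5$.
- $B_i$ is complete to $B_{i+1}$. If $b\in B_0$ and $b'\in B_1$ were non-adjacent, then $c_2bc_0c_4b'$ would be an induced $P_5$.

**Recognition.** Besides $P_5$, the proof of sufficiency needs only the absence of eight induced subgraphs:

- $K_4$ and the three graphs of Lemma 5;
- the three six-vertex graphs that violate $(*)$;
- the graph $G[C\cup\{b,b',z\}]$ from Lemma 2(d), where by the second observation $b\in B_i$ and $b'\in B_{i\pm2}$.

These are the eight induced obstructions of [3]. None is $t$-perfect, so testing for them decides $t$-perfection of $P_5$-free graphs in polynomial time.

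**Colouring.** In [3], the next result is deduced from Maffray and Morel's classification of the 4-critical $P_5$-free graphs [12]. That classification is not needed.

**Corollary 6** ([3]). *Every $P_5$-free $t$-perfect graph $G$ is 3-colourable.*

*Proof.* We may assume that $G$ is connected, so Section 2 applies to each of its 5-holes. Write the constant vector $1/3$ as a convex combination of stable sets with positive coefficients. Each of these sets meets every triangle. Extend one of them to a maximal stable set $S$. It suffices to show that $S$ meets every 5-hole, since then $G-S$ is bipartite.

Suppose that $S$ misses a 5-hole $C$. By maximality, each $c_i$ has a neighbour in $S$. If $S$ meets $B_0$, then it misses $A_0\cup B_1\cup B_4$. So the neighbour of $c_1$ in $S$ lies in $A_2\cup B_3$, and that of $c_4$ lies in $A_3\cup B_2$. These two sets are complete to each other, a contradiction.

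By symmetry, $S$ misses every $B_i$, so it meets some $A_i$. But then the neighbour of $c_i$ in $S$ lies in $A_{i-1}\cup A_{i+1}$, which is complete to $A_i$. This is again a contradiction. ∎
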